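# Positive super-resolution from $4K+O(\sqrt K)$ pixels, and Perles' problem on neighborly manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many linear measurements let nonnegativity alone recover every configuration of $K$ point sources, however close together? In dimension $d\ge2$ the known bounds were at least quadratic in $K$. We show that for images the answer is $(4+o(1))K$. This count is attained by pixels of a Gaussian-blurred image, with the optimal noise exponent. In every fixed dimension, $O(K)$ stable measurements can be formed from any nonzero smooth square-integrable point spread function, whether or not it factorizes.

The geometric form of the question is a problem of Perles: find the least dimension $P(K,d)$ of a Euclidean space containing a $K$-neighborly $d$-manifold. We prove $P(K,d)=\Theta(Kd)$, improving the Kalai–Wigderson bound $2K(K-1)d$, and $P(K,2)=4K+O(\sqrt K)$. We also show that stability has a cost in high dimension: it can require $\Omega(K^2d)$ measurements.

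## 1. Introduction

### 1.1 The problem

Fix $K,d\ge1$ and let $\Omega=[0,1]^d$. A *system* is a continuous map $\Phi=(\phi_1,\dots,\phi_N):\Omega\to\mathbb R^N$. For a finite signed measure $\sigma$, write $\sigma(g)=\int g\,d\sigma$ and $\Phi\sigma=\int\Phi\,d\sigma$. For a point spread function $\psi$, the *pixel at $t$* is the function $x\mapsto\psi(t-x)$.

Given data $y$ with $|y-\Phi\mu|\le\delta$, Eftekhari, Bendory and Tang [EBT] recover a measure $\mu\ge0$ by the convex program

$$\text{find a measure }\nu\ge0\text{ on }\Omega\text{ with }|y-\Phi\nu|\le\delta. \tag{F}$$

Let $\mathcal M_K$ be the set of finite signed measures on $\Omega$ that are nonnegative outside some set of at most $K$ points. These are the differences $\nu-\mu$ in which $\nu\ge0$ is arbitrary and $\mu\ge0$ consists of at most $K$ atoms. Put $[\sigma]=\max_{|\alpha|\le2K}|\sigma(x^\alpha)|$.

**Definition.** A system $\Phi$ is

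- **$K$-exact** if $\Phi\sigma\ne0$ for every nonzero $\sigma\in\mathcal M_K$. Equivalently, (F) with $\delta=0$ recovers every $\mu\geq 0$ consisting of at most $K$ atoms.
- **$K$-neighborly** if every $X\subset\Omega$ with $|X|\le K$ is the zero set of a nonnegative function in the span of the $\phi_j$.
- **$K$-stable** if it is smooth and there is a constant $C$ with $[\sigma]\le C|\Phi\sigma|$ for all $\sigma\in\mathcal M_K$.

The same definitions apply on other cubes. We will see that stable implies neighborly and neighborly implies exact. By Lemma 1 below, a stable system controls every other smooth measurement of $\sigma\in\mathcal M_K$ up to a constant.

A smooth embedding $\Psi:M\to\mathbb R^N$ is *$K$-neighborly* if, for any $K$ points of $M$, some hyperplane supports $\Psi(M)$ and touches it exactly at those points. In that case $(1,\Psi)$ is a $K$-neighborly system on any coordinate cube, since smaller sets can be padded with points outside the cube. Perles asked for the least $N=P(K,d)$ such that some $d$-manifold has such an embedding. He posed the problem in the 1970s and at Oberwolfach in 1982; see [KW, V].

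### 1.2 Previous results

In dimension one, $2K+1$ Gaussian pixels suffice, by the theory of Chebyshev systems [E+]. In the plane, [EBT] uses $(2K+1)^2$ pixels and a point spread function that is a tensor product. Kurmanbek and Robeva [KR] extend this to $(2K+1)^d$ pixels in dimension $d$. They single out non-factorizing point spread functions as a main open question. The error bounds in both papers have constants that depend on the measure, and an additive term that depends on a separation parameter.

For Perles' problem, the best upper bound I know of is $P(K,d)\le2K(K-1)d$, due to Kalai and Wigderson [KW]. Let $b(K)$ be the number of ones in the binary expansion of $K$. For $d$ a power of two, Vassiliev [V] proved the lower bound $2Kd-(d-1)b(K)$ for embeddings that remain neighborly under small perturbations.

Linear or nearly linear counts were known for weaker requirements: generic configurations [LR], separated sources [PKP], or uniqueness only among $K$-sparse measures [DKP]. None of these guarantees that (F) succeeds on every configuration.

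### 1.3 New results

Put
$$N_2(K)=\big\lfloor4K+\sqrt{8K+1}\big\rfloor,\qquad N_d(K)=2^d(d+2)K\quad(d\ne2).$$

**Theorem A (number of pixels).**

1. Let $N=N_d(K)$. For almost every $(t_1,\dots,t_N)\in(\mathbb R^d)^N$ there is $\eta>0$ with the following property. For all $p\in\mathbb R^d$, $s>0$ and $0<\varepsilon\le\eta s^2$, the pixels of $\psi(u)=e^{-|u|^2/s^2}$ at the $N$ points $p+\varepsilon t_j$ form a $K$-stable system on $[0,1]^d$.
2. Every $K$-exact system on $[0,1]^2$ has at least $4K+1-b(K)$ functions.

Thus for any blur width, $4K+O(\sqrt K)$ sufficiently finely spaced pixels suffice for an image. Asymptotically, no continuous linear measurements do better.

We measure errors by $\|\sigma\|_{BL}=\sup\{\sigma(g):|g|\le1,\ \operatorname{Lip}g\le1\}$. Up to the choice of norm on $\mathbb R^d$, this is the generalized Wasserstein metric of [EBT]; see [PR].

**Theorem B (error).** Let $\Phi$ be $K$-stable. Let $\mu\ge0$ have mass at most $1$ and lie within $BL$-distance $\rho\le1$ of a nonnegative measure consisting of at most $K$ atoms. If $|y-\Phi\mu|\le\delta\le1$, then every solution $\nu$ of (F) satisfies
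$$\|\nu-\mu\|_{BL}\le C(\delta+\rho)^{1/(2K)},$$
where $C$ depends only on $\Phi$ and $K$. For no smooth system can the exponent be improved.

**Theorem C (general point spread functions).** Let $0\ne\psi\in C^\infty(\mathbb R^d)\cap L^2(\mathbb R^d)$.

1. Some finite set of pixels is $K$-stable on $[0,1]^d$, and so are $N_d(K)$ suitable linear combinations of those pixels.
2. If $\psi$ is real analytic, as the Airy pattern is, then almost every set of $N_d(K)$ pixels is $K$-stable on $[0,\eta]^d$ for some $\eta>0$.

**Theorem D (Perles' problem).**

1. Every smooth $d$-manifold has a $K$-neighborly embedding in dimension $(2K-1)(2d+1)+1$.
2. If $d'$ is the largest power of two not exceeding $d$, then
$$\tfrac12Kd<2Kd'-(d'-1)b(K)\le P(K,d)\le(3K-1)(d+1)+1.$$
3. $4K-b(K)\le P(K,2)\le4K+\sqrt{8K+1}-1$.

So $O(Kd)$ polynomial measurements give exact recovery in every dimension. The next result shows that, in general, so few cannot be stable.

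**Theorem E (the cost of stability).** Let $t\ge1$ be an integer and $K=(2td)^t$. Suppose that $\Phi$ is smooth and all systems in a $C^\infty$-neighborhood of $\Phi$ are $K$-neighborly. This holds in particular if $\Phi$ is $K$-stable. Then
$$N>\binom{d+2t+1}{2t+1}\ge c_tK^2d,$$
where $c_t>0$ depends only on $t$. Consequently, the factor $2^d(d+2)$ in Theorem A cannot be replaced by any polynomial in $d$.

Section 7 adds an explicit exact pattern of $O(K\log K)$ pixels in the plane, with no condition on spacing or width.

**What is new.** The upper bounds in Theorems A, C and D, and Theorem E, are the new results. The lower bounds in A and D are short deductions from theorems of Cohen–Handel and Chisholm. The exponent in B is familiar from moment comparison [WY]; what is new is that $O(K)$ pixels attain it uniformly.

**Limitations.** The constants $\eta$ and $C$ come from compactness and are not estimated. The leading constant of $P(K,d)$ for $d\ge3$ remains open.

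**Methods.** For Theorem A we shrink the field of view to a point. Buczyński, Januszkiewicz, Jelisiejew and Michałek [BJJM] used this device for measures with a bounded number of atoms. The difficulty here is that the competitor $\nu$ is arbitrary. We show that positivity nevertheless confines the limits of $\nu-\mu$ to a set of dimension $O(K)$.

For Theorem D we compose "hash functions" with the moment curve, as in [KW]. We use only $O(d)$ generic nonlinear hash functions, and none of them needs to be injective on the given points. The separation property they satisfy is a finite analogue of the one behind Kolmogorov's superposition theorem [St].

## 2. Stable systems

Write $\|g\|_m$ for the largest supremum of a partial derivative of $g$ of order at most $m$, on the cube under consideration. The first lemma is a form of Kergin interpolation.

**Lemma 1.** There is $C=C(K,d)$ such that, on every cube contained in $[0,1]^d$,
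$$|\sigma(g)|\le C\|g\|_{2K}[\sigma]\qquad(\sigma\in\mathcal M_K,\ g\in C^{2K}).$$

*Proof.* Choose $x_1,\dots,x_K$ in the cube such that $\sigma\ge0$ off these points. Let $\omega(x)=\prod_a|x-x_a|^2$. For any $z$ in the cube,
$$g(x)=g(z)+\sum_{i=1}^d(x-z)_i\,g_i(x),\qquad g_i(x)=\int_0^1\partial_ig\big(z+u(x-z)\big)\,du,$$
and $\|g_i\|_{m-1}\le\|g\|_m$.

Apply this identity $2K$ times, with $z=x_1,x_1,\dots,x_K,x_K$. We get $g=p+r$, where $p$ is a polynomial of degree less than $2K$ with coefficients $O(\|g\|_{2K})$, and $|r|\le d^{2K}\|g\|_{2K}\,\omega$. Both $r$ and $\omega$ vanish at the $x_a$, so
$$|\sigma(r)|\le d^{2K}\|g\|_{2K}\,\sigma(\omega).$$
Since $\omega$ has degree $2K$ and bounded coefficients, the claim follows. ∎

**Lemma 2.** $K$-stability is preserved by restricting to a subcube, rescaling the cube, multiplying $\Phi$ by a smooth function $w>0$, and making sufficiently $C^{2K}$-small smooth perturbations.

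*Proof.* The first two claims are immediate. For the third, Lemma 1 gives
$$|\sigma(x^\alpha)|=|(w\sigma)(x^\alpha/w)|\le C[w\sigma]\le C'|(w\Phi)\sigma|.$$
For the fourth, it gives $|(\Phi-\Phi')\sigma|\le C\|\Phi-\Phi'\|_{2K}[\sigma]$. ∎

**Lemma 3.** A $K$-stable system is $K$-neighborly. A $K$-neighborly system is $K$-exact. A $K$-exact system maps any $2K+1$ distinct points to linearly independent vectors.

*Proof.* Let $\Phi$ be stable, let $|X|\le K$, and put $\omega(z)=\prod_{x\in X}|z-x|^2$. By stability, the convex set
$$\{\Phi\sigma:\ \sigma\ge0\text{ off }X,\ \sigma(\omega)=1\}$$
has positive distance from $0$. So some $Q$ in the span of the $\phi_j$ has $\sigma(Q)\ge1$ for all these $\sigma$. Take $\sigma=\delta_z/\omega(z)+\sum_{x\in X}\lambda_x\delta_x$, with $z\notin X$ and arbitrary real $\lambda_x$. This shows that $Q=0$ on $X$ and $Q\ge\omega>0$ elsewhere.

Now let $\Phi$ be neighborly, and let $Q_X\geq 0$ in its span have zero set $X$. Suppose $\Phi\sigma=0$ and $\sigma\ge0$ off $X$. From $\sigma(Q_X)=0$ we see that $\sigma$ is carried by $X$. From $\sigma(Q_{X\setminus\{x\}})=0$ we then get $\sigma(\{x\})=0$ for each $x\in X$.

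Finally, a linear dependence among $2K+1$ image points has at most $K$ negative coefficients, possibly after a change of sign. It therefore gives a nonzero $\sigma\in\mathcal M_K$ with $\Phi\sigma=0$. ∎

**Proof of the lower bounds in Theorems A and D.** We use the following theorem of Cohen and Handel [CH] (for $d'=2$) and Chisholm [Ch]. If $d'$ is a power of two and a continuous map $\mathbb R^{d'}\to\mathbb R^N$ sends any $n$ distinct points to linearly independent vectors, then $N\ge d'(n-b(n))+b(n)$.

Restrict a $K$-exact system to an open $d'$-dimensional cube and take $n=2K+1$. Since $b(2K+1)=b(K)+1$, we obtain
$$N\ge2Kd'-(d'-1)b(K)+1.$$
For an embedding $\Psi$, apply this to $(1,\Psi)$. The first inequality in D(2) follows from $b(K)\le K$ and $d'>d/2$. ∎

**Proof of Theorem B.** Let $\mu_K$ be the approximating atomic measure. Put $\sigma=\nu-\mu_K\in\mathcal M_K$ and $\tau=\delta+\rho$. Then $|\Phi\sigma|\le C\tau$, so $[\sigma]\le C\tau$. In particular, $\mu_K$ and $\nu$ have bounded mass.

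Let $|g|\le1$ and $\operatorname{Lip}g\le1$. Extend $g$ to $\mathbb R^d$ with the same bounds and mollify at scale $h\le2$. The result $g_h$ satisfies $|g-g_h|\le h$ and $\|g_h\|_{2K}\le Ch^{1-2K}$. By Lemma 1,
$$|\sigma(g)|\le C(h+h^{1-2K}\tau).$$
Take $h=\tau^{1/(2K)}$, or let $h\to0$ if $\tau=0$. Adding $\|\mu-\mu_K\|_{BL}\le\rho$ proves the bound.

For sharpness, let $\nu$ and $\mu$ be the positive and negative parts of
$$4^{-K}\sum_{j=0}^{2K}(-1)^j\binom{2K}{j}\delta_{jhe_1}.$$
Then $\mu$ has $K$ atoms and $\|\nu-\mu\|_{BL}\ge4^{-K}h$. On the other hand, $|\Phi(\nu-\mu)|=O(h^{2K})$ for every smooth $\Phi$. ∎

## 3. Functionals with few negative squares

Let $R=\mathbb R[x_1,\dots,x_d]$ and $\mathfrak m=(x_1,\dots,x_d)$. Let $Z_K$ be the set of linear functionals $L$ on $R$ such that

- $L$ vanishes on $\mathfrak m^{2K+1}$, and
- the form $p\mapsto L(p^2)$ is not negative definite on any subspace of dimension $K+1$.

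This is a semialgebraic cone in the finite-dimensional space $(R/\mathfrak m^{2K+1})^*$. Its elements act on smooth functions through Taylor polynomials at $0$. We use the standard dimension theory of semialgebraic sets, including their decomposition into finitely many smooth manifolds [BCR, §§2.8–2.9].

**Lemma 4 (localization).** Let $\phi_1,\dots,\phi_N$ be smooth near $0$. Suppose that no nonzero $L\in Z_K$ annihilates all of them. Then they are $K$-stable on $[0,\eta]^d$ for some $\eta>0$.

*Proof.* Otherwise there are $\sigma_n\in\mathcal M_K$, carried by $[0,1/n]^d$, with $[\sigma_n]=1$ and $\Phi\sigma_n\to0$. Pass to a subsequence along which the moments of order at most $2K$ converge. Their limits define a nonzero $L\in(R/\mathfrak m^{2K+1})^*$.

Let $g$ be smooth, with Taylor polynomial $Tg$ of order $2K$. The $C^{2K}$ norm of $g-Tg$ on $[0,1/n]^d$ tends to zero. The constant in Lemma 1 does not depend on the cube, so $\sigma_n(g-Tg)\to0$. Hence $\sigma_n(g)\to L(g)$. In particular, $L(\phi_j)=0$ for all $j$.

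Suppose $L(p^2)$ were negative definite on a space $E\subset R$ of dimension $K+1$. Then so would be $\sigma_n(p^2)$ for large $n$. But some nonzero $p\in E$ vanishes at all negative atoms of $\sigma_n$, and for this $p$ we have $\sigma_n(p^2)\ge0$. So $L\in Z_K$, a contradiction. ∎

The main point is that $Z_K$ is small, although its definition does not restrict the number of positive squares.

**Proposition 5.** $\dim Z_K\le N_d(K)$.

*Proof.* For $0\ne L\in Z_K$, define the ideal
$$J_L=\{p\in R:\ L(pq)=0\text{ for all }q\in R\}.$$
The algebra $A=R/J_L$ carries the nondegenerate form $\langle p,q\rangle=L(pq)$. Call $n=\dim A$ the *rank* of $L$.

*Step 1: the rank is $O(K)$.* This step adapts the invariant subspace argument for Pontryagin spaces. Choose an ideal $U\subset A$ that is maximal among totally isotropic ideals, and put $\ell=\dim U$. The form has at most $K$ negative squares, so $\ell\le K$.

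The orthogonal complement $U^\perp$ is an ideal of codimension $\ell$ containing $U$. The module $H=U^\perp/U$ inherits the form, and
$$n=2\ell+\dim H.$$

We claim that $\mathfrak mH=0$. Otherwise, since $\mathfrak m$ acts nilpotently, there is a largest $j\ge1$ with $\mathfrak m^jH\ne0$. Multiplication operators are self-adjoint and $2j>j$, so
$$\langle\mathfrak m^jH,\mathfrak m^jH\rangle=\langle\mathfrak m^{2j}H,H\rangle=0.$$
The preimage of $\mathfrak m^jH$ in $U^\perp$ is then a totally isotropic ideal strictly larger than $U$. This contradicts maximality and proves the claim.

Let $I\subset R$ be the preimage of $U^\perp$. It is an ideal of codimension $\ell$, and by the claim $H$ is a quotient of $I/\mathfrak mI$. Fix a monomial order, and let $e$ be the number of minimal generators of the initial ideal $\operatorname{in}(I)$. A Gröbner basis generates $I$, so $\dim H\le e$.

Exactly $\ell$ monomials lie outside $\operatorname{in}(I)$. Every minimal generator other than $1$ is a variable times one of these monomials. So $e\le\max(1,d\ell)\le dK$, and
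$$n\le(d+2)K. \tag{1}$$

If $d=2$, list the generators as $x_1^{a_i}x_2^{c_i}$ with $a_1<\dots<a_e$ and $c_1>\dots>c_e$. Then $a_i+c_i\ge(i-1)+(e-i)=e-1$. So all $\binom e2$ monomials of degree less than $e-1$ lie outside $\operatorname{in}(I)$, which gives $\binom e2\le K$. Therefore
$$n\le2K+\tfrac12\big(1+\sqrt{8K+1}\big)\qquad(d=2). \tag{2}$$

*Step 2: the functionals of rank $n$ form a set of dimension at most $2^dn$.* We use the standard tangent space computation for catalecticant loci [IK]. Let $L_u$ be a smooth curve of functionals of rank $n$. Put $J=J_{L_0}$ and let $p,q\in J$.

Since the rank is constant, $p$ extends to a smooth curve $p_u\in J_{L_u}$ modulo $\mathfrak m^{2K+1}$. Differentiating $L_u(p_uq)=0$ and using $q\in J$ gives $\dot L_0(pq)=0$. So every tangent vector annihilates $J^2$. It remains to show that $\dim R/J^2\le2^dn$.

If $x^\alpha\in\operatorname{in}(J)$, then $x^{2\alpha}\in\operatorname{in}(J^2)$. Hence $x^\beta\notin\operatorname{in}(J^2)$ implies $x^{\lfloor\beta/2\rfloor}\notin\operatorname{in}(J)$, where the floor is taken coordinatewise. There are at most $2^dn$ such $\beta$, as required. Together with (1), this proves the proposition for $d\ne2$.

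*Step 3: for $d=2$, that dimension is at most $2n-1$.* By Briançon's theorem [Br], the variety of ideals of codimension $n$ in $\mathbb C[[x_1,x_2]]$ has dimension $n-1$. The ideals $J_L$ contain a power of $\mathfrak m$, so they are real points of this variety. They therefore form a set of real dimension at most $n-1$.

Given $J_L$, the functional $L$ lies in the $n$-dimensional space $(R/J_L)^*$. So the functionals of rank $n$ form a set of dimension at most $2n-1$. By (2), this is at most $4K+\sqrt{8K+1}$. ∎

## 4. Generic pixels

**Proposition 6.** Let $\kappa(t,x)$ be real analytic on $\mathbb R^d\times\mathbb R^d$. Suppose that the functions $t\mapsto\partial_x^\alpha\kappa(t,0)$, for $|\alpha|\le2K$, are linearly independent. Let $N=N_d(K)$. Then for almost every $(t_1,\dots,t_N)$, the system $(\kappa(t_j,\cdot))_{j\le N}$ is $K$-stable on some cube $[0,\eta]^d$.

*Proof.* By Proposition 5, the unit vectors of $Z_K$ form a finite union of manifolds $W$ of dimension at most $N-1$. For $L\in W$, the analytic function $F_L(t)=L(\kappa(t,\cdot))$ is not identically zero. So at each of its zeros there is a multi-index $\beta$ with $\partial^\beta F_L=0$ and $\nabla\partial^\beta F_L\ne0$.

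Fix $W$ and $\beta_1,\dots,\beta_N$. The set
$$\{(L,t_1,\dots,t_N):\ L\in W,\ \ \partial^{\beta_j}F_L(t_j)=0\text{ and }\nabla\partial^{\beta_j}F_L(t_j)\ne0\text{ for all }j\}$$
is a manifold of dimension $\dim W+N(d-1)<Nd$. Its projection to $(\mathbb R^d)^N$ has measure zero.

There are countably many such sets. Outside the union of their projections, no nonzero $L\in Z_K$ annihilates all the $\kappa(t_j,\cdot)$. Now apply Lemma 4. ∎

**Proof of Theorem A(1).** Apply Proposition 6 to $\kappa(t,x)=e^{\langle t,x\rangle}$, for which $\partial_x^\alpha\kappa(t,0)=t^\alpha$. For almost every $(t_j)$, the functions $e^{\langle t_j,x\rangle}$ are stable on some cube $[0,2\eta]^d$. By Lemma 2, the functions $e^{\lambda\langle t_j,x\rangle}$ are stable on $[0,1]^d$ whenever $0<\lambda\le2\eta$.

For the Gaussian,
$$\psi(p+\varepsilon t_j-x)=c_j\,\psi(p-x)\,e^{\lambda\langle t_j,x\rangle},\qquad\lambda=2\varepsilon/s^2,$$
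with constants $c_j>0$. The common factor $\psi(p-x)$ is smooth and positive, so Lemma 2 finishes the proof. ∎

**Proof of Theorem C.** (1) We first show that the pixels span a dense subspace of $C^{2K}(\Omega)$. A continuous functional annihilating them defines a compactly supported distribution $u$ with $u*\psi=0$. Then $\hat u\hat\psi=0$, so the analytic function $\hat u$ vanishes on a set of positive measure. Hence $u=0$. Smooth functions are dense in $C^{2K}(\Omega)$, so the functional is zero.

Now approximate the $N_d(K)$ functions of a stable system from Theorem A by finite combinations of pixels. By Lemma 2, good enough approximations form a stable system. The finite set of all pixels used is then also stable.

(2) If $q(\partial)\psi=0$ for a polynomial $q$, then $q(i\xi)\hat\psi(\xi)=0$ almost everywhere, so $q=0$. Hence Proposition 6 applies to $\kappa(t,x)=\psi(t-x)$. ∎

**Proof of the upper bound in Theorem D(3).** Let $\Phi$ be $K$-stable on $[0,1]^2$, with $N=N_2(K)$. By Lemma 3 with $X=\emptyset$, its span contains a function $Q>0$. The system $\Psi=\Phi/Q$ is stable, hence neighborly, and takes values in an affine hyperplane of $\mathbb R^N$.

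Applying stability to $\delta_x-\delta_z$ gives $|x-z|\le C|\Psi(x)-\Psi(z)|$. So $\Psi$ is a smooth $K$-neighborly embedding of the open square in dimension $N-1$. ∎

## 5. Perles' problem in every dimension

We use the following elementary form of general position.

**(GP)** Let $B$ be a manifold and $\mathcal P$ a finite-dimensional vector space. Let $F:B\times\mathcal P\to\mathbb R^c$ be smooth, with every $F(z,\cdot)$ affine and surjective. If $c>\dim B$, then for almost every $p\in\mathcal P$ the map $F(\cdot,p)$ has no zero.

Indeed, $F^{-1}(0)$ is a manifold of dimension less than $\dim\mathcal P$, so its projection to $\mathcal P$ has measure zero.

**Lemma 7.** Let $M$ be a $d$-manifold, $\theta:M\to\mathbb R^m$ an injective immersion, and $\iota:M\to\mathbb R^r$ smooth. For almost every polynomial map $p:\mathbb R^m\to\mathbb R^r$ of degree at most $D$, the map $f=\iota+p\circ\theta$ satisfies
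$$\sum_{i=1}^r\big(|S|-|f_i(S)|\big)\le d\,|S|\qquad\text{for all }S\subset M\text{ with }|S|\le D. \tag{3}$$

*Proof.* Fix $s\le D$ and partitions $\pi_1,\dots,\pi_r$ of $\{1,\dots,s\}$. For an $s$-tuple of distinct points, requiring each $f_i$ to be constant on the blocks of $\pi_i$ imposes $\sum_i(s-|\pi_i|)$ affine conditions on $p$. These conditions are independent, because $p$ can take arbitrary values at $s$ points.

The tuples form a manifold of dimension $ds$. Apply (GP) to each of the finitely many choices with $\sum_i(s-|\pi_i|)>ds$. ∎

For $f=(f_1,\dots,f_r)$, define
$$\Psi_f=\Big((f_i^{\,j})_{1\le i\le r,\ 1\le j\le2K-1},\ \ \sum_{i=1}^rf_i^{\,2K}\Big).$$
This map has $(2K-1)r+1$ coordinates, and it is an embedding whenever $f$ is.

Given $K$-element sets $A_1,\dots,A_r\subset\mathbb R$, put
$$E(u)=\sum_{i=1}^r\prod_{a\in A_i}(u_i-a)^2,\qquad\Gamma=A_1\times\dots\times A_r.$$
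Then $E\circ f$ is an affine function of $\Psi_f$. The polynomial $E\ge0$ vanishes exactly on $\Gamma$ and has positive definite Hessian there. For large $|u|$ it is at least a constant times $|u|^{2K}$.

### Proof of Theorem D(1)

Let $r=2d+1$ and $D=2K$. Take a proper Whitney embedding $\iota:M\to\mathbb R^r$, and put $\theta=\iota/\sqrt{1+|\iota|^2}$. Choose $f$ as in Lemma 7. It is proper because $\theta$ is bounded. Applying (GP) to the $2d$-dimensional manifold of nonzero tangent vectors, we may also assume that $f$ is an immersion.

Since $r>2d$, inequality (3) gives:

$(*)$ Every nonempty $S\subset M$ with $|S|\le2K$ has $|f_i(S)|>|S|/2$ for some $i$. In particular, some point of $S$ shares its $f_i$-value with no other point of $S$.

Taking $|S|=2$ shows that $f$ is injective. So $f$ is an embedding with closed image. We show that $\Psi_f$ is $K$-neighborly.

Let $|X|=K$. Choose $K$-element sets $A_i\supset f_i(X)$, and put $S=f^{-1}(\Gamma)\supset X$. Then $|S|<2K$, since a subset of $2K$ points would violate $(*)$.

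Every function on $S$ has the form $\sum_ih_i\circ f_i$ with $h_i:A_i\to\mathbb R$. Otherwise a nonzero vector $c\in\mathbb R^S$ would sum to zero on every fibre of every $f_i$, contradicting $(*)$ for the support of $c$.

Choose the $h_i$ so that this sum equals $0$ on $X$ and $1$ on $S\setminus X$. Extend each $h_i$ to a polynomial of degree at most $2K-1$ whose derivative vanishes on $A_i$. Then $T(u)=\sum_ih_i(u_i)$ has degree less than $2K$, and $\nabla T=0$ on $\Gamma$.

Take small disjoint open balls centred at the points $\gamma\in\Gamma$. Since $f(M)$ is closed, we can arrange that the balls with $\gamma\notin f(M)$ miss $f(M)$. For large $\lambda$, the polynomial $G=\lambda E+T$ is positive outside the balls. On each ball it has a strict minimum at the centre, with value $T(\gamma)$.

For a ball that meets $f(M)$, this value is $0$ if $\gamma\in f(X)$ and $1$ otherwise. So $G\circ f$ is nonnegative with zero set $X$, and it is an affine function of $\Psi_f$. ∎

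### Proof of the upper bound in Theorem D(2)

Let $r=d+1$, $m=K(d+1)$ and $D=2m$. We choose generic polynomial maps $f:\mathbb R^d\to\mathbb R^r$ and $g:\mathbb R^d\to\mathbb R^m$ of degree at most $D$. We take $f$ close enough to $x\mapsto(x,0)$ that it embeds $\Omega$.

The embedding will be $(\Psi_f,g)$, restricted to the open cube. It has $(3K-1)(d+1)+1$ coordinates. Let $V$ be the span of these coordinates and the constants.

For $X\subset\Omega$ with $|X|=K$, put
$$S=\{z\in\Omega:\ f_i(z)\in f_i(X)\text{ for all }i\}.$$
By (3), a subset of $S$ of size $s\le D$ satisfies $(d+1)(s-K)\le ds$, that is, $s\le m$. Hence $|S|\le m$.

*Claim.* For almost every $(f,g)$ and every $X$, the values on $S$ and the gradients on $X$ of a function in $V$ can be prescribed arbitrarily.

Suppose this fails for some $X$. Then $V$ is annihilated by a functional
$$\Lambda h=\sum_{z\in S}c_zh(z)+\sum_{x\in Y}\langle v_x,\nabla h(x)\rangle,$$
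where $Y\subset X$, every $v_x\ne0$, and $(c,v)$ is a unit vector.

Put $s=|S|$. Let $\pi_i$ be the partition of $S$ into fibres of $f_i$. Say it has $k_i$ blocks, of which $k_i'$ meet $Y$. Every block meets $X$, so $k_i-k_i'\le K-|Y|$. The pair $(f,g)$ satisfies the following linear conditions.

- Each $f_i$ is constant on the blocks of $\pi_i$. This gives $\sum_i(s-k_i)$ conditions.
- For each block $B$ of $\pi_i$ that meets $Y$, we have $\sum_{x\in B\cap Y}\langle v_x,\nabla f_i(x)\rangle=0$. To see this, apply $\Lambda$ to $q\circ f_i$, where $\deg q\le2K-1$, $q=0$ on $f_i(X)$, and $q'$ equals $1$ at $f_i(B)$ and $0$ on the rest of $f_i(X)$. This gives $\sum_ik_i'$ conditions.
- Each component of $g$ satisfies $\Lambda g_j=0$. This gives $m$ conditions.

For fixed points and fixed $(c,v)$ these conditions are independent, because polynomials of degree at most $D$ take arbitrary values and gradients at $s\le m$ points. Their number is
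$$(d+1)s-\sum_i(k_i-k_i')+K(d+1)\ \ge\ (d+1)s+(d+1)|Y|.$$
The points of $S$ and the vector $(c,v)$ range over a manifold of the smaller dimension $(d+1)s+d|Y|-1$. There are finitely many combinatorial types of $(Y\subset X\subset S,\ \pi_1,\dots,\pi_r)$. Applying (GP) to each type proves the claim.

Now choose $h\in V$ with $h=0$ and $\nabla h=0$ on $X$, and $h=1$ on $S\setminus X$. Enlarge each $f_i(X)$ to a $K$-element set $A_i$ by adding numbers outside $f_i(\Omega)$. Then $E\circ f\in V$ is nonnegative and has zero set $S$ in $\Omega$.

Near each $x\in X$ we have $h(z)=O(|z-x|^2)$, while $E(f(z))\ge c|z-x|^2$ because $f$ is an immersion. Near $S\setminus X$ we have $h>0$. On the rest of $\Omega$, the function $E\circ f$ is bounded below by a positive constant. So for large $\lambda$, the function $h+\lambda E\circ f\in V$ is nonnegative with zero set $X$. ∎

## 6. The cost of stability

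**Lemma 8.** There is a set $X\subset\mathbb R^d$ with $|X|\le(2td)^t$ such that no nonzero polynomial of degree at most $2t+1$ is nonnegative on $\mathbb R^d$ and vanishes on $X$.

*Proof.* We use the BCH construction of bits with limited independence [ABI]. Let $q$ be the power of two with $td<q\le2td$. For $a$ uniform in $\mathbb F_q^t$, consider the bits
$$\operatorname{Tr}\Big(\sum_{j=1}^ta_j\gamma^{2j-1}\Big)\in\{0,1\},\qquad\gamma\in\mathbb F_q^\times.$$
Any collection of at most $2t$ of them is uniform and independent. Indeed, an $\mathbb F_2$-linear relation among the vectors $(\gamma,\gamma^3,\dots,\gamma^{2t-1})$ extends by squaring to the vectors $(\gamma,\gamma^2,\dots,\gamma^{2t})$. The Vandermonde determinant excludes such a relation with at most $2t$ terms.

Use $td$ of these bits as the binary digits of a point of $G^d$, where $G=\{0,\dots,2^t-1\}$. Let $X$ be the set of points obtained, so that $|X|\le q^t\le(2td)^t$. A polynomial of degree at most $2t$ has the same mean under this distribution as under the uniform distribution on $G^d$.

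Let $p\ge0$ have degree at most $2t+1$ and vanish on $X$. Nonnegativity forces $\deg p\le2t$. So $p$ has mean zero on $G^d$, and hence vanishes there.

On a line containing $2^t\ge t+1$ of its zeros, $p$ vanishes identically, because each zero is at least double. Applying this in each coordinate direction in turn gives $p=0$. ∎

**Proof of Theorem E.** Stable systems satisfy the hypothesis, by Lemmas 2 and 3. Suppose that $N\le\binom{d+2t+1}{2t+1}$, and move the origin to the centre of $\Omega$. After an arbitrarily small polynomial perturbation, the Taylor polynomials of order $2t+1$ of $\phi_1,\dots,\phi_N$ at $0$ are linearly independent. By hypothesis the perturbed system is still $K$-neighborly.

Take $X$ from Lemma 8. For small $h>0$ there is a unit vector $a_h$ such that $Q_h=\langle a_h,\Phi\rangle$ is nonnegative and vanishes on $hX$. Let $T_h$ be the Taylor polynomial of order $2t+1$ of $x\mapsto Q_h(hx)$.

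By linear independence, the coefficient norm of $T_h$ satisfies $\|T_h\|\ge ch^{2t+1}$. Also $Q_h(hx)-T_h(x)=O(h^{2t+2})$, locally uniformly in $x$. So along a sequence $h\to0$, the functions $Q_h(hx)/\|T_h\|$ converge pointwise to a nonzero polynomial of degree at most $2t+1$. This polynomial is nonnegative on $\mathbb R^d$ and vanishes on $X$, contradicting Lemma 8.

Finally,
$$\binom{d+2t+1}{2t+1}\ge\frac{d^{2t+1}}{(2t+1)!}=c_tK^2d,\qquad c_t=\frac1{(2t)^{2t}(2t+1)!}.$$
Thus $N/K$ is at least of order $d^{t+1}$, and $t$ is arbitrary. ∎

## 7. An explicit pattern with arbitrary spacing

Theorem A needs a generic pixel pattern that is fine relative to the blur. For exact recovery, both conditions can be dropped at the cost of a logarithm. A similar hyperbolic pattern is used in [DKP] for uniqueness among sparse measures.

**Proposition 9.** Let $\varphi_1,\dots,\varphi_{2K+1}$ be any distinct translates of a one-dimensional Gaussian. Among the $(2K+1)^2$ pixels $\varphi_i(x_1)\varphi_l(x_2)$ used in [EBT], keep those with $l=1$, and those with $l\ge2$ and $i\le K/\lfloor l/2\rfloor$. These at most $2K\ln K+4K+1$ pixels are $K$-exact on $[0,1]^2$.

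*Proof.* The number of pixels is $2K+1+2\sum_{j\le K}\lfloor K/j\rfloor$, which obeys the stated bound.

Distinct Gaussian translates form a Chebyshev system on every interval. Hence any $j$ of them are linearly independent on any $j$ points. Also, any $2j+1$ of them are $j$-exact [E+, Proposition 8]; for $j=0$ this is just positivity.

Suppose $\sigma\in\mathcal M_K$ annihilates the chosen pixels. The $x_1$-marginal of $\varphi_1(x_2)\sigma$ is nonnegative outside at most $K$ points and annihilates all the $\varphi_i$, so it vanishes. Hence $\sigma$ is carried by the vertical lines through its negative atoms. Write $\sigma=\sum_u\delta_u\otimes\sigma_u$. Then $\sigma_u(\varphi_1)=0$ for all $u$.

Suppose inductively that every $\sigma_u$ annihilates $\varphi_1,\dots,\varphi_{2j-1}$, where $1\le j\le K$. Each nonzero $\sigma_u$ then has at least $j$ negative atoms, so at most $\lfloor K/j\rfloor$ of the $\sigma_u$ are nonzero. For $l\in\{2j,2j+1\}$, the equations
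$$\sum_u\varphi_i(u)\,\sigma_u(\varphi_l)=0\qquad(1\le i\le\lfloor K/j\rfloor)$$
force $\sigma_u(\varphi_l)=0$ for all $u$.

After the step $j=K$, every $\sigma_u$ annihilates all $2K+1$ functions and is therefore zero. ∎
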